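\documentclass{amsart}
\usepackage{amssymb,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\str}[1]{\mathfrak{#1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\store}{\mathord{\downarrow}}
\newcommand{\jump}{\mathord{@}}
\newcommand{\Nom}{\text{\normalfont\textsc{nom}}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\tow}{\mathrm{tow}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\cert}{\mathsf{cert}}
\newcommand{\ptr}{\mathsf{ptr}}
\newcommand{\nxt}{\mathsf{next}}

\begin{document}

\title[Hybrid logic over finite models]{Bisimulation characterisations for fragments of hybrid logic over finite models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Badia, G\u{a}in\u{a}, Knapp, Kowalski and Wirsing characterised every standard fragment of hybrid logic as a bisimulation-invariant part of first-order logic, and asked which of these characterisations survive on finite models. We prove that on finite models in which each state has at most $d$ successors, the characterisation holds for every fragment without $\exists$. An invariant formula of quantifier rank $q$ has a hybrid equivalent whose degree is at most a tower of twos of height $q+O(1)$. In the presence of $\store$, and for $d\geq2$, this height is optimal up to the additive constant. Neither hypothesis can be dropped. With $\exists$ but without $\jump$ the characterisation fails already for $d=2$, and with $\store$ it is destroyed by a single state of unbounded out-degree. Together with known results on binder-free languages, this answers the question for all the fragments.
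\end{abstract}

\maketitle

\section{Introduction}

Hybrid logic extends modal logic by devices for talking about individual states. Nominals name states, $\jump$ jumps to a named state, $\store$ names the current state, and $\exists$ quantifies over states. Each selection of these devices gives a fragment of first-order logic, and for each of them one can look for an analogue of van Benthem's theorem~\cite{vB85}, which identifies modal logic with the bisimulation-invariant first-order formulas. Such analogues were found by Areces \emph{et al.}~\cite{ABM01} for $\{\store,\jump\}$, by ten Cate~\cite{ten05} for $\jump$, and by Hodkinson and Tahiri~\cite{HT10} for $\store$ without nominals. Badia \emph{et al.}~\cite{BGKKW} then treated all fragments at once: for every set $\F$ of features, a first-order formula is equivalent to an $\F$-sentence if and only if it is invariant under $\F$-$\omega$-bisimulations.

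Their proof rests on compactness. It gives no bound on the hybrid sentence, and it does not apply to finite models. They close by asking which of their characterisations hold in the finite.

Part of the answer is known. Rosen~\cite{Ros97} proved the finite version of van Benthem's theorem, and Otto~\cite{Ott06} gave a proof with an optimal exponential bound on modal depth. Hodkinson~\cite{Hod25} extended both results to nominals, with or without $\jump$. Abramsky and Marsden~\cite{AM22} obtained a finite characterisation for the language with $\store$, $\jump$ and an additional backward-looking diamond. For the usual forward-looking language, however, Bogaerts \emph{et al.}~\cite{BCMV24} found a formula which is invariant under generated submodels in the finite, but is not equivalent there to a bounded formula, that is, to a sentence with $\store$ and $\jump$; see also van Benthem \emph{et al.}~\cite{BCY26}. As far as we know, matters stand as follows.

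\begin{center}
\begin{tabular}{ll}
\toprule
Features (with or without nominals) & Characterisation in the finite\\
\midrule
$\emptyset$, $\{\jump\}$ & holds\\
$\{\store\}$ & \emph{unknown}\\
$\{\store,\jump\}$ & fails\\
$\{\exists\}$ & \emph{unknown}\\
$\{\exists,\jump\}$ & holds trivially\\
\bottomrule
\end{tabular}
\end{center}

In this article we show that what stands in the way for $\store$ is unbounded branching. Fix any bound on the number of successors of a state, and put no bound on the number of predecessors. Over the finite models obeying this bound, the theorem of Badia \emph{et al.}\ holds for \emph{every} fragment without $\exists$, and quantifier rank $q$ translates into degree at most a tower of height $q+O(1)$ (Theorem~\ref{thm:main}). We then show that this is best possible in three respects. The fragments with $\exists$ but without $\jump$ have no such characterisation, even for branching two (Theorem~\ref{thm:exists}). For $\store$, one state cannot be exempted from the bound (Theorem~\ref{thm:one}). And for $\store$ the tower must have height $q-O(1)$ (Theorem~\ref{thm:tower}). In particular, both unknown entries of the table are negative.

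The main ingredient is Lemma~\ref{lem:ext}. It enlarges a finite model by unreachable states in such a way that first-order logic sees only what lies a bounded number of steps ahead. Adding spare copies before playing an Ehrenfeucht--Fra\"iss\'e game is the method of Rosen and Otto, but disjoint copies do not suffice here, because distant states may point back to near ones. Our extension is a finite, layered substitute for the generic digraphs of bounded out-degree studied by Evans~\cite{Eva05}. The second ingredient is a truncated form of the unravelling of~\cite{HT10}, modified so that named states are not duplicated. Our two counterexamples use a linear order to certify a global property of a finite structure. This idea goes back to Tait~\cite{Tai59}, and Theorem~\ref{thm:one} should be seen as a sharpening of the example in~\cite{BCMV24}. Non-elementary lower bounds for other preservation theorems appear in Dawar \emph{et al.}~\cite{DGKS07}.

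\section{Terminology and notation}

\subsection{Fragments and bisimulations}

We work over a finite signature with $k$ nominals. A model $\str M$ has a set $M$ of states, an accessibility relation $R$, a valuation of the propositional letters, and one state $s^{\str M}$ for each nominal $s$. These last states are \emph{named}. We also regard $\str M$ as a first-order structure, with the nominals as constants.

Hybrid formulas are built from $\bot$, letters, nominals and world variables by $\neg$, $\vee$, $\Diamond$, $\store x$, $\jump_w$ and $\exists x$. Here $\store x$ binds $x$ to the current state, $\exists x$ binds $x$ to some state of the model without changing the current state, and $\jump_w$ moves to the state denoted by the nominal or variable $w$. A set $\F\subseteq\{\jump,\store,\exists,\Nom\}$ selects a fragment. We take $k=0$ if $\Nom\notin\F$. Since $\store$ is definable from $\exists$, we assume that $\store\in\F$ whenever $\exists\in\F$. A sentence is identified with its standard translation, a first-order formula in one free variable. If $\{\exists,\jump\}\subseteq\F$, every such formula is equivalent to an $\F$-sentence~\cite[\S2]{BGKKW}.

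The \emph{degree} of a formula is the nesting depth of $\Diamond$, $\store$ and $\exists$. We write $\Diamond^{\leq i}\psi$ for $\psi\vee\Diamond\psi\vee\dots\vee\Diamond^i\psi$. For states $a,b$ of possibly different models, $a\equiv_\ell b$ means that they satisfy the same $\F$-sentences of degree at most $\ell$. They are \emph{$\F$-equivalent} if this holds for all $\ell$. The relation $\equiv_\ell$ has finitely many classes, and the class of $a$ is defined by a sentence $\tp_\ell(a)$ of degree at most $\ell$.

An \emph{$\F$-$\omega$-bisimulation}~\cite{ABM01,BGKKW} is a family of relations $B_j\subseteq(M^j\times M)\times(N^j\times N)$, $j\in\omega$. Each side of a related pair consists of $j$ stored states and a current state. Related current states satisfy the same letters and nominals, and a step along $R$ on either side can be matched on the other. The features add the following clauses.
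\begin{itemize}
\item[($\store$)] The current state equals the $i$th stored state on one side if and only if it does on the other. Storing the current states, in an old or a new position, preserves relatedness.
\item[($\jump$)] Moving to the $i$th stored states, or to the states named by a given nominal, preserves relatedness.
\item[($\exists$)] Overwriting a stored state by an arbitrary state, on either side, can be matched on the other.
\end{itemize}
For binder-free $\F$ nothing is stored, and $B_0$ is an ordinary bisimulation with the usual clauses for nominals. Pointed models $(\str M,m)$ and $(\str N,n)$ are \emph{$\F$-bisimilar} if $m\mathrel{B_0}n$ for some such family. We call $m$ the \emph{root} of $(\str M,m)$.

\begin{lemma}\label{lem:hm}
Finite pointed models are $\F$-bisimilar if and only if they are $\F$-equivalent.
\end{lemma}
\begin{proof}
This is the usual Hennessy--Milner argument. Bisimilarity implies equivalence by induction on formulas. Conversely, let $B_j$ relate the pairs that satisfy the same $\F$-formulas in $x_1,\dots,x_j$. If a step to $m'$ could not be matched, then for each of the finitely many candidates some formula would hold at $m'$ and fail at that candidate. Applying $\Diamond$ to the conjunction of these formulas gives a contradiction. The clause for $\exists$ is proved in the same way, and the other clauses are immediate.
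\end{proof}

We will use this lemma without mention.

\begin{definition}
Let $\mathcal K$ be a class of pointed models. A first-order formula $\phi(x)$ is \emph{$\F$-invariant over $\mathcal K$} if it has the same truth value in any two $\F$-bisimilar members of $\mathcal K$. The fragment $\F$ is \emph{characterised over $\mathcal K$} if the formulas $\F$-invariant over $\mathcal K$ are exactly those equivalent over $\mathcal K$ to $\F$-sentences.
\end{definition}

A model has \emph{branching at most $d$} if every state has at most $d$ successors. We write $\Fin$ for the class of finite pointed models, and $\Fin_d$ for those of branching at most $d$. Throughout, $d\geq2$. Finally, $\tow(0)=1$ and $\tow(i+1)=2^{\tow(i)}$.

\subsection{Distances}

Let $\dist(a,b)$ be the length of a shortest directed path from $a$ to $b$, or $\infty$ if there is none. The \emph{$r$-neighbourhood} of a tuple consists of the states at distance at most $r$ from one of its entries, with the letters and nominals true at them, and of the edges leaving the states at distance less than $r$. Isomorphisms of neighbourhoods must respect the tuples. With branching at most $d$, the $r$-neighbourhood of one state has at most $d^{r+1}$ states.

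The next lemma says that short sentences cannot see far. For $\exists$ the observation is essentially due to Blackburn and Seligman~\cite{BS95}.

\begin{lemma}\label{lem:far}
Let $\{\exists,\jump\}\not\subseteq\F$. Suppose that the roots of $(\str M,m)$ and $(\str N,n)$ have isomorphic $\ell$-neighbourhoods, and that each model has a state outside this neighbourhood. If $\jump\in\F$, suppose also that all nominals name the roots. Then $m\equiv_\ell n$.
\end{lemma}
\begin{proof}
Consider corresponding states at distance at most $t$ from the roots. Consider assignments under which each free variable either has corresponding values in the two neighbourhoods, or has values outside them on both sides. If $\jump\in\F$, and hence $\exists\notin\F$, require all these values to be at distance at most $t$. By induction on formulas, such data agree on all formulas of degree at most $\ell-t$. The point is that evaluation never leaves the neighbourhoods, so a variable with a value outside them is false wherever it is tested.
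\end{proof}

We also need the \emph{round-trip distance} $\delta(a,b)=\dist(a,b)+\dist(b,a)$, which is a metric with values in $\omega\cup\{\infty\}$. Put
\[
D_L(a)=\{c:\delta(a,c)\leq L\},
\]
and view this set as an induced submodel. It is the union of the closed walks of length at most $L$ through $a$. Hence any two of its states are joined inside it by a path of length at most $2L$. The \emph{component} of $a$ is $\bigcup_L D_L(a)$.

\begin{lemma}\label{lem:trip}
Let $\store\in\F$ and $\Delta(L)=(d^{L+1}+1)(2L+1)$. If $a\equiv_{t+\Delta(L)}b$ in models of branching at most $d$, then there is an isomorphism $g\colon D_L(a)\to D_L(b)$ with $g(a)=b$ and $c\equiv_t g(c)$ for all $c$. In particular, the roots of $\F$-equivalent finite models have isomorphic components.
\end{lemma}
\begin{proof}
Let $D_L(a)=\{c_1,\dots,c_p\}$ with $c_1=a$, so that $p\leq d^{L+1}$. Let $\chi_i$ be the conjunction of those formulas $x_j$, $\neg x_j$, $\Diamond x_j$, $\neg\Diamond x_j$ that hold at $c_i$ when each $x_j$ denotes $c_j$. Evaluated at $x_1$, the formula $\rho(\psi)=\bigvee_{i\leq L}\Diamond^i(\psi\wedge\Diamond^{\leq L-i}x_1)$ says that some state of $D_L(x_1)$ satisfies $\psi$. Put
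\[
\theta=\neg\rho\Bigl(\bigwedge_i\neg x_i\Bigr)\wedge\bigwedge_i\rho\bigl(\chi_i\wedge\tp_t(c_i)\bigr).
\]
We bind the variables one at a time, returning to $x_1$ after each:
\[
\store x_1\,\Diamond^{\leq L}\store x_2\,\Diamond^{\leq L}\bigl(x_1\wedge\dots\Diamond^{\leq L}\store x_p\,\Diamond^{\leq L}(x_1\wedge\theta)\dots\bigr).
\]
This sentence has degree at most $t+\Delta(L)$ and holds at $a$. So it holds at $b$, and its witnesses there define $g$. For the last statement, take $d$ and $L$ large.
\end{proof}

\section{Locality in the finite}

A model $\str M^*$ is an \emph{end extension} of $\str M$ if $\str M$ is a submodel of $\str M^*$ containing all named states, and no edge leads from $M$ to $M^*\setminus M$. If $\exists\notin\F$, then $(\str M,m)$ and $(\str M^*,m)$ are $\F$-bisimilar for each $m\in M$. We write $\bar s^{\str M}$ for the tuple of the interpretations of all nominals.

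\begin{lemma}\label{lem:ext}
For every $q$ there is an $r\leq\tow(q+c)$, where $c$ depends only on $d$, with the following property. To each model $\str M$ of branching at most $d$ we can assign an end extension $\str M^*$ of branching at most $d$, finite if $\str M$ is finite, so that whenever $(m,\bar s^{\str M})$ and $(n,\bar s^{\str N})$ have isomorphic $r$-neighbourhoods, $(\str M^*,m)$ and $(\str N^*,n)$ satisfy the same first-order formulas of quantifier rank at most $q$.
\end{lemma}
\begin{proof}
Put $r_0=0$, $K_0=1$ and
\[
r_i=r_{i-1}+K_{i-1}+1,\qquad K_i=(d+K_{i-1})^{r_i+1},\qquad r=r_q+1.
\]
As $r_{i-1}<K_{i-1}$, we have $K_i\leq(d+K_{i-1})^{2K_{i-1}+1}$. This is at most $2^{K_{i-1}^2}$ once $K_{i-1}$ is large in terms of $d$, and from then on $4K_i^2\leq2^{4K_{i-1}^2}$. Hence $r\leq K_q\leq\tow(q+c)$.

\smallskip\noindent\emph{The extension.}
The states of $\str M$ get \emph{height} $q$. We add states of heights $q-1,\dots,0$, in this order. A \emph{pattern of height $h$} is a non-empty set of at most $K_h$ new unnamed states with a valuation, each having at most $d$ successors. These successors may lie in the pattern itself or among the states of height greater than $h$. For every pattern, up to isomorphism over the states of greater height, we add $(k+q+2)K_q$ disjoint copies. Each copy is called a \emph{block}, and its states get height $h$.

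The result $\str M^*$ is an end extension of branching at most $d$, and it is finite if $\str M$ is. Height never decreases along an edge, and an edge between two states of the same height $h<q$ stays in one block.

\smallskip\noindent\emph{The invariant.}
For $i\leq q$, let $S_i$ relate two states if they lie in the same block of height less than $i$. An \emph{$i$-step} is a step along $R\cup S_i$, and \emph{$i$-distance} is measured in $i$-steps. Every $(i-1)$-step is an $i$-step. Let $P_i(\bar a)$ be the set of states at $i$-distance at most $r_i$ from $\bar a$. We regard it as an induced substructure carrying $R$, $S_i$, the valuation, the tuple $\bar a$, and the labelling of each state $u$ by $\min(\mathrm{height}(u),i)$. For a single state $a$ we have $|P_i(a)|\leq K_i$.

We play the $q$-round Ehrenfeucht--Fra\"iss\'e game on $\str M^*$ and $\str N^*$, starting from the tuples $(m,\bar s^{\str M})$ and $(n,\bar s^{\str N})$. With $i$ rounds left and current tuples $\bar a,\bar b$, Duplicator maintains an isomorphism
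\[
f\colon P_i(\bar a)\to P_i(\bar b).
\]
Initially $i=q$ and these sets lie in $M$ and $N$, so $f$ exists by hypothesis. For $i=0$ the invariant says that $\bar a\mapsto\bar b$ is a partial isomorphism, so Duplicator wins. It remains to play one round.

\smallskip\noindent\emph{One round.}
Let $i\geq1$ and suppose, by symmetry, that Spoiler picks $e\in M^*$. Put $Q=P_{i-1}(\bar ae)=P_{i-1}(\bar a)\cup P_{i-1}(e)$. There are $K_{i-1}+1$ integers $j$ with $r_{i-1}<j\leq r_i$. So for one of them, no state of $Q$ is at $i$-distance exactly $j$ from $\bar a$. Let $I$ consist of the states of $Q$ at $i$-distance less than $j$ from $\bar a$, and let $O=Q\setminus I$. Then $O\subseteq P_{i-1}(e)$, and
\begin{equation}\tag{$*$}\label{eq:cut}
\text{no $i$-step leads from $I$ to $O$.}
\end{equation}
In particular, no block of height less than $i$ meets both $I$ and $O$. Moreover, since $j\leq r_i$, for $u\in I$ the map $f$ sends the $i$-successors of $u$ onto those of $f(u)$.

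We define a map $g\colon Q\to N^*$ that agrees with $f$ on $I$. Divide $O$ into \emph{parts}. The states of $O$ of height at least $i-1$, if there are any, form one part, of \emph{level} $i-1$. Each block of height $t<i-1$ that meets $O$ contributes its intersection with $O$, a part of level $t$. A part of level $t$ has at most $K_t$ states. We treat the parts in order of decreasing level.

Let $Z$ be a part of level $t$, and let $u\mathrel Rv$ with $u\in Z$ and $v\in Q\setminus Z$. We claim that $g(v)$ is already defined and has height greater than $t$.
\begin{itemize}
\item Suppose $v\in I$. If $v$ had height at most $t$, then $u$ and $v$ would both have height $t$, and so lie in one block of height less than $i$. This contradicts \eqref{eq:cut}. So $v$ has height greater than $t$. The same holds for $f(v)$, since $f$ preserves labels and $t<i$.
\item Suppose $v\in O$. Height does not decrease along the edge, so $t<i-1$, as otherwise $v\in Z$. Also $v$ is not in the block of $u$. So $v$ has height greater than $t$, and belongs to a part of greater level. That part has already been mapped to a block whose height is its level.
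\end{itemize}
Therefore $Z$, with its valuation, its internal edges, and an edge from $u$ to $g(v)$ for each pair $u,v$ as above, is a pattern of height $t$ in $\str N^*$. The set $P_i(\bar b)$ has at most $(k+q+1)K_q$ states, and there are at most $K_q$ parts. So some copy of this pattern is disjoint from $P_i(\bar b)$ and from the blocks already used. Let $g$ map $Z$ onto this copy.

The map $g$ is injective, and it preserves the valuation and the labels $\min(\mathrm{height},i-1)$. It preserves and reflects $R$ and $S_{i-1}$ on $I$, because $f$ does, and on pairs whose first entry is in $O$, by construction. There are no $i$-steps from $I$ to $O$, by \eqref{eq:cut}. There are none from $g(I)$ to $g(O)$ either, as the $i$-successors of $g(I)$ lie in $P_i(\bar b)$. So $g$ is an embedding.

Finally, let $u\in Q$ be at $(i-1)$-distance less than $r_{i-1}$ from $\bar ae$. All $(i-1)$-successors of $u$ lie in $Q$, and $g$ maps them \emph{onto} the $(i-1)$-successors of $g(u)$. For $u\in I$ this follows from \eqref{eq:cut} and the corresponding property of $f$. For $u\in O$ it holds by construction. By induction on distance, $g(Q)=P_{i-1}(\bar b\,g(e))$. Duplicator answers $g(e)$, and the invariant is restored.
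\end{proof}

Call $\phi(x)$ \emph{$r$-local} over a class if its truth value in members $(\str M,m)$ of the class depends only on the isomorphism type of the $r$-neighbourhood of $(m,\bar s^{\str M})$, when $\jump\in\F$, and of $m$ alone, when $\jump\notin\F$.

\begin{lemma}\label{lem:local}
Let $\exists\notin\F$. If $\phi(x)$ has quantifier rank $q$ and is $\F$-invariant over $\Fin_d$, then it is $r$-local over $\Fin_d$ for some $r$ with $1\leq r\leq\tow(q+c)$, where $c$ depends only on $d$ and $k$.
\end{lemma}
\begin{proof}
Take $r$ from Lemma~\ref{lem:ext}. Since $\phi$ does not distinguish $\str M$ from $\str M^*$, its truth value depends only on the $r$-neighbourhood of $(m,\bar s^{\str M})$. This settles the case $\jump\in\F$.

Otherwise put $r'=2(k+1)d^{r+1}$, and let $m$ and $n$ have isomorphic $r'$-neighbourhoods. The $r$-neighbourhoods of $(m,\bar s^{\str M})$ and $(n,\bar s^{\str N})$ have at most $r'$ states between them. So for some $j\in\{0,\dots,r'\}$, none of these states is at distance exactly $j$ from the root of its model. In both models, delete all edges leaving states at distance $j$ from the root. The two $r$-neighbourhoods are not affected, so neither truth value changes. The parts reachable from the roots are now the $j$-neighbourhoods of $m$ and $n$, which are isomorphic. Thus the new models are $\F$-bisimilar, and $\phi$ is $r'$-local.
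\end{proof}

\section{Characterisation theorems}

We now pass from locality to definability. With both $\store$ and $\jump$ this is immediate, because a neighbourhood can be described completely. The other fragments need an unravelling.

\begin{lemma}\label{lem:def}
Let $\exists\notin\F$ and $r\geq1$. There is an $\ell$, bounded by a triply exponential function of $r$ that depends only on $d$ and $k$, with the following property. If $\phi(x)$ is $\F$-invariant and $r$-local over $\Fin_d$, then it has the same truth value in any $(\str M,m),(\str N,n)\in\Fin_d$ with $m\equiv_\ell n$.
\end{lemma}
\begin{proof}
\emph{Case 1: $\store\in\F$ and $\jump\in\F$.}
Let the $r$-neighbourhood of $(m,\bar s^{\str M})$ have $p\leq(k+1)d^{r+1}$ states. Bind them to $x_1,\dots,x_p$ in order of distance. Use $\store x_1$ for $m$, use $\jump_s\store x_i$ for a named state, and use $\jump_{x_j}\Diamond\store x_i$ for any other state, where $x_j$ is a predecessor one step closer to the tuple. Then state, under $\jump_{x_i}$, which letters, nominals and variables hold at $x_i$. For the states at distance less than $r$, state also which formulas $\Diamond x_j$ hold, and that $\neg\Diamond\bigwedge_j\neg x_j$ holds. The resulting sentence has degree at most $2p+1$ and determines the neighbourhood up to isomorphism.

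\medskip\noindent\emph{Case 2: $\store\notin\F$.}
Let $W(\str M)$ have the states $(a,j)$ for unnamed $a\in M$ and $0\leq j\leq r$, and the states $(a,r)$ for named $a$. Letters and nominals are inherited from $a$, and we call $j$ the \emph{counter}. Write $\langle a,j\rangle$ for $(a,j)$ if $a$ is unnamed, and for $(a,r)$ otherwise. If $a\mathrel Rb$ and $j>0$, put an edge from $(a,j)$ to $\langle b,j-1\rangle$. The root is $\langle m,r\rangle$.

Adding the edges from $(a,0)$ to $\langle b,0\rangle$, for $a\mathrel Rb$, gives a member of $\Fin_d$ that is $\F$-bisimilar to $(\str M,m)$ by projection. The added edges start at distance at least $r$ from the root and from the named states. So $\phi$ has the same truth value in $\str M$ and in $W(\str M)$.

Let $\ell=(k+1)r$ and $m\equiv_\ell n$. If $\jump\in\F$, then $s^{\str M}\equiv_r s^{\str N}$ for all nominals $s$. If $\jump\notin\F$, this still holds when $s$ is reachable from the root of $W(\str M)$. Indeed, a shortest path to $s$ then has length at most $kr$, and we can use the sentence $\Diamond^{\leq kr}(s\wedge\tp_r(s^{\str M}))$. The same goes for $W(\str N)$. Now relate $(a,j)$ to $(b,j)$ if $a\equiv_jb$ and, in case $\jump\notin\F$, both are reachable from the roots. A step from $a$ to $a'$ is matched by a step from $b$ to some $b'\equiv_{j-1}a'$, and if these two states are named, we have just seen that $a'\equiv_rb'$. The same holds in the other direction. So $W(\str M)$ and $W(\str N)$ are $\F$-bisimilar.

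\medskip\noindent\emph{Case 3: $\store\in\F$ and $\jump\notin\F$.}
Here the evaluation of a sentence follows a single path, and its variables denote earlier states of that path. By induction on formulas, two pointed models are therefore $\F$-equivalent if there is a \emph{faithful strategy} between them. By this we mean a way of answering each step along an edge in either model by a step in the other, so that the two paths always satisfy the same letters and nominals at corresponding positions, and have the same repetitions: the $i$th and $j$th states coincide in one path if and only if they do in the other.

We repeat the construction of Case~2 with strongly connected sets in place of single states. Whole components are too large to be described by a short sentence, so we first choose a scale.

\smallskip\noindent\emph{The scale.}
Let $X\subseteq M$ consist of the named states and the states at distance at most $r$ from $m$. Define $Y\subseteq N$ likewise. Put
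\[
p=d^{r+1}+k,\qquad T=(k+1)(r+1),\qquad\kappa=6(p+T).
\]
Since $|X|,|Y|\leq p$, there is an $L\in\{\kappa^i:0\leq i\leq2p^2\}$ such that
\begin{equation}\tag{gap}\label{eq:gap}
\text{no two states of $X$, and no two of $Y$, satisfy $L<\delta\leq\kappa L$.}
\end{equation}
Thus $\delta\leq L$ is an equivalence relation on $X$, whose classes we call \emph{clusters}. Fix an ordering of the nominals. A nominal is \emph{leading} in $\str M$ if no earlier nominal names a state of its cluster. By \eqref{eq:gap}, the sets $D_L(s)$ for leading $s$ are pairwise disjoint, and they contain all named states.

A state $e$ is \emph{anonymous} if $D_L(e)$ contains no named state. It is \emph{admissible} if it is anonymous or lies in $D_L(s)$ for a leading $s$. By \eqref{eq:gap}, all states of $X$ are admissible. An edge from $a$ to $e$ is an \emph{exit} if $\delta(a,e)>\kappa L$ and $e$ is admissible. The same definitions apply to $\str N$.

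\smallskip\noindent\emph{The model $W(\str M)$.}
Take the disjoint union of the following \emph{cells}:
\begin{itemize}
\item for each leading $s$, a copy $[s]$ of $D_L(s)$, with counter $r$;
\item for each anonymous $e\in M$ and $0\leq j\leq r$, a copy $[e,j]$ of $D_L(e)$, with counter $j$.
\end{itemize}
Each named state has exactly one copy, which interprets the same nominals. For admissible $e$, let $\langle e,j\rangle$ be the copy of $e$ in $[e,j]$ if $e$ is anonymous, and its copy in $[s]$ if $e\in D_L(s)$ with $s$ leading. For each exit from $a$ to $e$, and each copy of $a$ in a cell with counter $j>0$, add an edge from that copy to $\langle e,j-1\rangle$. The root is $\langle m,r\rangle$. An edge inside a cell joins states with $\delta\leq2L$, so it is not an exit. Hence $W(\str M)\in\Fin_d$.

Consider a sequence of distinct cells, each joined to the next by an exit. It contains at most $k$ cells of the form $[s]$, and the counter drops on entering any other cell. So it has at most $T$ terms. If an exit led from its last cell to its first, we would get a closed walk in $\str M$ through an exit, of length at most $T(2L+1)\leq\kappa L$. This is impossible. Therefore
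\begin{equation}\tag{$\dag$}\label{eq:acyc}
\text{a path in $W(\str M)$ meets at most $T$ cells, and no exit returns it to one of them.}
\end{equation}

\smallskip\noindent\emph{Claim 1. The formula $\phi$ has the same truth value in $\str M$ and in $W(\str M)$.}

Let $\str M_1$ be the submodel on $\bigcup_{e\in X}D_L(e)$. By locality, $\phi$ does not distinguish it from $\str M$. A shortest path in $\str M_1$ contains at most $2L+1$ states of each $D_L(e)$. So two states in one component of $\str M_1$ satisfy $\delta\leq2p(2L+1)\leq\kappa L$. By \eqref{eq:gap}, two states of $X$ lie in one component of $\str M_1$ if and only if they lie in one cluster.

Build $\str U$ from $\str M_1$ in the same way as $W(\str M)$, but using whole components. The cell $[s]$ is a copy of the component of the leading nominal $s$. The cell $[e,j]$ is a copy of the component of $e$, provided that this component has no named state. Every edge from $a$ to $e$ between different components gives, for each copy of $a$ with counter $j\geq0$, an edge to $\langle e,\max(j-1,0)\rangle$.

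The projection from $\str U$ to $\str M_1$ is bijective on the successors of each state, so $\str U\in\Fin_d$. If a path in $\str U$ projects to a closed walk, then it uses no edge between components, so it stays in one cell and is itself closed. Projecting and lifting paths is thus a faithful strategy, and $\phi$ does not distinguish $\str U$ from $\str M_1$.

It remains to see that the roots of $\str U$ and $W(\str M)$ have the same $r$-neighbourhood, when states are identified by the label of their cell and their original in $M$. By induction on $t<r$, a state at distance $t$ from the root is in both models a copy of some $a$ with $\dist(m,a)\leq t$. Its cell has counter $j\geq r-t>0$, and is centred at a member of the cluster of $a$. Any successor $e$ of $a$ lies in $X$. If $e$ is in the cluster of $a$, then in both models it has a copy in the current cell, and the edge leads to that copy. Otherwise $\delta(a,e)>\kappa L$ by \eqref{eq:gap}, and in both models the edge leads to $\langle e,j-1\rangle$. This is the same state in both, because $e$ lies in $D_L(s)$ exactly when it lies in the component of $s$. Claim~1 now follows by locality.

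\smallskip\noindent\emph{Claim 2. Put $\Delta=\Delta(2L)+\kappa L+1$. If $m\equiv_{2T\Delta}n$, then $W(\str M)$ and $W(\str N)$ are $\F$-equivalent.}

We make two observations, each valid also with $\str M$ and $\str N$ interchanged.

(a) Let $e\in M$ be admissible and $e\equiv_{t+\Delta}e'\in N$. Lemma~\ref{lem:trip} gives an isomorphism $g\colon D_{2L}(e)\to D_{2L}(e')$ that sends $e$ to $e'$ and preserves $\equiv_t$-classes, hence nominals. For $a\in D_L(e)$, all closed walks of length at most $L$ through $a$ lie in $D_{2L}(e)$, and likewise in $\str N$. So $g$ maps $D_L(a)$ onto $D_L(g(a))$. Consequently, either $e$ and $e'$ are both anonymous, or both lie in $D_L(s)$ for one nominal $s$ which is leading in both models. In either case the cells of $\langle e,j\rangle$ and $\langle e',j\rangle$ have the same counter, and $g$ induces an isomorphism between them.

(b) Let $a\equiv_{t+\Delta}a'$, and let $e$ be a successor of $a$ with $\delta(a,e)>\kappa L$. Then $a'$ has a successor $e'\equiv_te$ with $\delta(a',e')>\kappa L$. This is expressed by the sentence $\store x\,\Diamond(\neg\Diamond^{\leq\kappa L-1}x\wedge\tp_t(e))$.

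The strategy is as follows. The two paths enter their $i$th cells at copies of states that are $\equiv_{2(T-i+1)\Delta}$-equivalent; for $i=1$ this is the hypothesis. We choose an isomorphism of the cells by (a), and use it to answer all steps inside them. If an exit is taken on one side, then $i<T$ by \eqref{eq:acyc}, and we answer it by (b). The new states are $\equiv_{2(T-i)\Delta}$-equivalent, so by (a) the answering edge is also an exit. By \eqref{eq:acyc}, repetitions occur only during a single stay in a cell, where they are preserved by the isomorphism. So the strategy is faithful, which proves Claim~2.

The two claims prove the lemma with $\ell=2T\Delta$, computed for the largest possible value of $L$. As $L$ is at most doubly exponential in $r$, this $\ell$ is at most triply exponential.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\F$ be any set of features with $\exists\notin\F$, and let $d\geq2$. There is a constant $c$, depending only on $d$ and the number of nominals, such that the following are equivalent for every first-order formula $\phi(x)$ of quantifier rank $q$:
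\begin{enumerate}
\item $\phi$ is invariant under $\F$-$\omega$-bisimulations between finite models of branching at most $d$.
\item Over these models, $\phi$ is equivalent to an $\F$-sentence.
\item Over these models, $\phi$ is equivalent to an $\F$-sentence of degree at most $\tow(q+c)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Only the implication from (1) to (3) needs proof. By Lemmas~\ref{lem:local} and~\ref{lem:def}, there is an $\ell\leq\tow(q+c)$ such that, over $\Fin_d$, the truth value of $\phi$ depends only on the $\equiv_\ell$-class of the root. Take the disjunction of the finitely many sentences $\tp_\ell(m)$, where $(\str M,m)\in\Fin_d$ satisfies $\phi$.
\end{proof}

\section{Limits of characterisation}

All formulas in this section mention only $R$ and equality. In the models we construct, all letters are false and all nominals name the root.

An \emph{algebra} is a finite set $A$ with six unary functions $f_1,\dots,f_6$. Its \emph{code} is the model on $A\times\{0,\dots,6\}$ with the edges
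\[
(a,j)\to(a,\min(j+1,6))\quad(0\leq j\leq6),\qquad(a,j)\to(f_j(a),0)\quad(1\leq j\leq6).
\]
The states $(a,0)$ have one successor and all others have two. We identify $a$ with $(a,0)$. In our examples $f_6$ is constant, with the root as its value. Then every state of the code reaches the root in at most $7$ steps.

Conversely, every finite model carries an algebra. Call a state \emph{simple} if it has exactly one successor. Let $E_j(u,v)$ say that $u$ and $v$ are simple, and that there is a walk $u,w_1,\dots,w_j,v$ in which every $w_i$ has at least two successors. Let $f_j(u)$ be the unique $v$ with $E_j(u,v)$ if there is exactly one, and let $f_j(u)=u$ otherwise. These functions are first-order definable, and $f_j(u)$ is always reachable from $u$. A generated submodel carries a subalgebra. The simple states of the code of $A$ form a subalgebra isomorphic to $A$.

Call $\alpha(x)$ \emph{absolute} if, in finite models, its truth at $m$ depends only on the submodel generated by $m$. Let $\alpha^\flat(x)$ be obtained from $\alpha$ by relativising all quantifiers to $\{u:\dist(u,x)\leq7\}$. This raises the quantifier rank by at most $7$.

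\begin{lemma}\label{lem:flat}
If $\alpha$ is absolute and $\store\in\F$, then $\alpha^\flat$ is $\F$-invariant over $\Fin$.
\end{lemma}
\begin{proof}
The truth of $\alpha^\flat$ at $m$ depends only on the submodel that $m$ generates inside $\{u:\dist(u,m)\leq7\}$. This submodel lies in the component of $m$. It is determined by that component, since any path from a state of the component to $m$ stays in the component. Now apply Lemma~\ref{lem:trip}.
\end{proof}

For $n\geq1$ consider the algebra on $\{0,\dots,n\}^2$ with root $o=(0,0)$, in which
\[
f_1(i,j)=(0,i),\qquad f_2(i,j)=(0,j),\qquad
f_3(i,j)=\begin{cases}(i,j)&\text{if }i\leq j,\\ o&\text{otherwise,}\end{cases}
\]
$f_4$ is the lexicographic successor (fixing $(n,n)$), $f_5$ is the identity, and $f_6$ is constantly $o$. Let $\str G_n\in\Fin_2$ be its code. The functions take $(0,j)$, for $j<n$, only to $o$, $(0,j)$ and $(0,j+1)$. So the element $(n,n)$ is at distance greater than $n$ from $o$.

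The formula $\exists w\,(f_1(w)=u\wedge f_2(w)=v\wedge f_3(w)=w)$ defines the natural order of the elements $(0,j)$. Comparing the values of $f_1$, and then those of $f_2$, we get a formula $\lambda(u,v)$, independent of $n$, that defines the lexicographic order on the simple states of $\str G_n$. Let $\gamma(x)$ say that
\begin{itemize}
\item $\lambda$ linearly orders the simple states, and $x$ is the least of them;
\item $f_4$ maps each simple state other than the greatest to the next one;
\item every state is at distance at most $6$ from a simple state.
\end{itemize}
Then $\gamma$ holds at $o$ in $\str G_n$. If $\gamma$ holds at $m$ in a finite model, then every state of that model is reachable from $m$.

\begin{theorem}\label{thm:exists}
Let $\exists\in\F$ and $\jump\notin\F$. Then $\gamma$ is $\F$-invariant over $\Fin$, but it is not equivalent over $\Fin_2$ to any $\F$-sentence.
\end{theorem}
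\begin{proof}
Let $\gamma$ hold at $m$ in a model with states $c_1=m,c_2,\dots,c_p$, and define $\chi_i$ as in Lemma~\ref{lem:trip}. All states are reachable from $m$, so $m$ satisfies
\[
\exists x_1\dots\exists x_p\Bigl(x_1\wedge\bigwedge_i\Diamond^{\leq p}\chi_i\wedge\neg\exists y\bigwedge_i\neg\Diamond^{\leq p}(x_i\wedge y)\Bigr).
\]
This sentence determines the pointed frame up to isomorphism. Hence $\gamma$ is invariant. Adding an isolated state to $\str G_n$ makes $\gamma$ false at $o$. By Lemma~\ref{lem:far}, no $\F$-sentence of degree at most $n$ notices the addition, and $n$ is arbitrary.
\end{proof}

\begin{theorem}\label{thm:one}
Let $\store\in\F$ and $\{\exists,\jump\}\not\subseteq\F$. There is a formula that is $\F$-invariant over $\Fin$ but is not equivalent to any $\F$-sentence, even over the finite models in which all states but one have at most two successors.
\end{theorem}
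\begin{proof}
Let $\beta(x)$ say that there is a state $z$ for which the set $Z=\{u\neq z:z\mathrel Ru\}$ has three properties: $x\in Z$; the submodel on $Z$ satisfies $\gamma(x)$; and some state of $Z$ has an edge to $z$. In a finite model, any witness $z$ is reachable from $x$, because all of $Z$ is. The conditions on $z$ concern only $z$ and its successors. So $\beta$ is absolute, and $\beta^\flat$ is invariant by Lemma~\ref{lem:flat}.

Obtain $\str H_n$ from $\str G_n$ by adding a state $z$, an edge from $(n,n)$ to $z$, and edges from $z$ to all states of $\str G_n$. Only $z$ has more than two successors. In both models every state reaches $o$ within $7$ steps, so $\beta^\flat$ and $\beta$ agree at $o$. Clearly $\beta$ holds at $o$ in $\str H_n$. It fails in $\str G_n$: a witness would need edges to both $o$ and the only successor of $o$, and no state has both. The $n$-neighbourhoods of $o$ in the two models coincide, so Lemma~\ref{lem:far} applies.
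\end{proof}

Padding $\str G_n$ and $\str H_n$ with isolated states shows that the out-degree of the exceptional state can be kept below any prescribed function of the size of the model that tends to infinity.

Our last result shows that the bound in Theorem~\ref{thm:main} has the right height. The idea is that a binary tree of height $N$ can record a path with $2^N$ states, and one quantifier suffices to check the record against the path.

\begin{theorem}\label{thm:tower}
Let $\store\in\F$ and $\exists\notin\F$. There is an absolute constant $c_0$ such that for every $h\geq1$ some formula of quantifier rank at most $h+c_0$ is $\F$-invariant over $\Fin$, but is not equivalent over $\Fin_2$ to any $\F$-sentence of degree at most $\tow(h)$.
\end{theorem}
\begin{proof}
Write $\cert$, $\ptr$, $\nxt$ for $f_3$, $f_4$, $f_5$. For a word $\tau=j_1\dots j_N$ over $\{1,2\}$, let $\tau(x)=f_{j_N}(\dots f_{j_1}(x)\dots)$. Put $N_0=2$ and $N_{h+1}=2^{N_h}-1$, so that $N_h>\tow(h)$.

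For each word $\tau$ of length $N_h$ we define a formula $A^\tau_h(x,y)$ in the language of algebras. Let $A_0^\tau(x,y)$ be $y=\tau(x)$. Next let $\tau=j_1\dots j_N$ with $N=N_{h+1}$, list the words of length $N_h$ as $\sigma_0,\dots,\sigma_N$, and write $w$ for the term $\cert(y)$. Then $A^\tau_{h+1}(x,y)$ is the conjunction of
\[
\exists u\,\bigl(A_h^{\sigma_0}(w,u)\wedge\ptr(u)=x\bigr),\qquad
\exists u\,\bigl(A_h^{\sigma_N}(w,u)\wedge\ptr(u)=y\bigr),
\]
and, for $1\leq i\leq N$,
\[
\exists u\,\bigl(A_h^{\sigma_{i-1}}(w,u)\wedge A_h^{\sigma_i}(w,\nxt(u))\wedge\ptr(\nxt(u))=f_{j_i}(\ptr(u))\bigr).
\]
Bound variables are renamed as needed. The formula $A_h^\tau$ has quantifier rank $h$. In the recursion the second argument is always a variable or $\nxt$ of a variable, and the first is $x$ or $\cert$ of such a term. So all terms have depth at most $4$.

We claim that $A_h^\tau(x,y)$ implies $y=\tau(x)$, and that its truth value is the same in every subalgebra containing $x$ and $y$. This is clear for $h=0$. In the inductive step, every witness $u$ must be one of the elements $u_i=\sigma_i(\cert(y))$, and these lie in every subalgebra containing $y$. The conjuncts give $\ptr(u_0)=x$, $\ptr(u_i)=f_{j_i}(\ptr(u_{i-1}))$ and $\ptr(u_N)=y$. Hence $y=\tau(x)$.

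Now fix $h\geq1$, put $N=N_h$, and let $\tau$ be the word $1\dots1$ of length $N$. Let $\alpha_h(x)$ be $\exists y\,A_h^\tau(x,y)$, with the equations expressed in terms of $R$. By the claim, $\alpha_h$ is absolute, so $\alpha_h^\flat$ is invariant. As the terms have bounded depth, $\alpha_h^\flat$ has quantifier rank at most $h+c_0$.

We construct an algebra in which $\alpha_h$ holds. Given an element $a$ and a word $\sigma$ of length $N_t$, we \emph{certify} the pair $(a,\sigma)$ at level $t$ as follows. If $t=0$, do nothing. If $t>0$, add a new complete binary tree of height $N_{t-1}$, with root $w$ and with $f_1,f_2$ leading to the children. Set $\cert(\sigma(a))=w$. Let $\sigma_0,\sigma_1,\dots$ be the list of words of length $N_{t-1}$ used above, and let $u_i=\sigma_i(w)$ be the leaves. Set $\nxt(u_{i-1})=u_i$, and let $\ptr(u_i)$ be the image of $a$ under the first $i$ letters of $\sigma$. Then certify each $(w,\sigma_i)$ at level $t-1$. These recursive calls set $\cert$ at distinct new leaves, so no value is set twice. By induction on $t$, the formula $A_t^\sigma(a,\sigma(a))$ holds afterwards.

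Start with elements $a_0,\dots,a_N$ such that $f_1(a_i)=a_{i+1}$ for $i<N$, and certify $(a_0,\tau)$ at level $h$. Let $f_6$ be constantly $a_0$, and let the functions act as the identity wherever they have not been specified. In the resulting algebra $\alpha_h$ holds at $a_0$. Obtain a second algebra by changing $\cert(a_N)$ to $a_N$. Since $f_1$, $f_2$ and $\ptr$ fix $a_N$, and $a_N\neq a_0$, the first conjunct of $A_h^\tau(a_0,a_N)$ now fails. So $\alpha_h$ is false at $a_0$ in the second algebra.

Thus $\alpha_h^\flat$ separates the two codes, which belong to $\Fin_2$. They differ only in an edge leaving the state $(a_N,3)$, whose distance from the root exceeds $N$. By Lemma~\ref{lem:far}, they agree on all $\F$-sentences of degree at most $N$, and $N>\tow(h)$.
\end{proof}

\begin{corollary}\label{cor:all}
Let $\F$ be a set of features, and let $d\geq2$.
\begin{enumerate}
\item $\F$ is characterised over $\Fin_d$ if and only if $\exists\notin\F$ or $\jump\in\F$.
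\item $\F$ is characterised over $\Fin$ if and only if it has no binder or $\{\exists,\jump\}\subseteq\F$.
\end{enumerate}
\end{corollary}
\begin{proof}
Fragments containing $\exists$ and $\jump$ express all first-order formulas. The rest of (1) is Theorems~\ref{thm:main} and~\ref{thm:exists}. In (2), the negative part is Theorem~\ref{thm:one}. A binder-free fragment is basic modal logic, modal logic with nominals, or modal logic with nominals and $\jump$. The first is characterised over $\Fin$ by Rosen~\cite{Ros97}, and the other two by Hodkinson~\cite{Hod25}.
\end{proof}

\section{Final remarks}

We can now complete the table. Nominals make no difference to any entry. The last column gives the worst-case degree needed over $\Fin_d$ for an invariant formula of quantifier rank $q$, in the cases covered by Theorems~\ref{thm:main} and~\ref{thm:tower} together.

\begin{center}
\begin{tabular}{llll}
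\toprule
Features & Over $\Fin$ & Over $\Fin_d$, $d\geq2$ & Degree\\
\midrule
$\emptyset$, $\{\jump\}$ & holds & holds & \\
$\{\store\}$ & fails & holds & $\tow(q\pm O(1))$\\
$\{\store,\jump\}$ & fails & holds & $\tow(q\pm O(1))$\\
$\{\exists\}$ & fails & fails & \\
$\{\exists,\jump\}$ & holds trivially & holds trivially & \\
\bottomrule
\end{tabular}
\end{center}

For $\{\store,\jump\}$ our proof uses only invariance under end extensions. So the characterisation of the bounded fragment by generated submodels~\cite{ABM01} also holds over $\Fin_d$, in contrast with its failure over all finite structures~\cite{BCMV24}.

Lemmas~\ref{lem:ext} and~\ref{lem:local} do not need the models to be finite. Suppose that $\exists\notin\F$ and that $\phi$ is $\F$-invariant over all models of branching at most $d$. Then both $\phi$ and the sentence supplied by Theorem~\ref{thm:main} depend only on a bounded neighbourhood, which is contained in a finite submodel. Hence they agree on all these models. For bounded branching, the theorem of~\cite{BGKKW} therefore holds with the same explicit bound.

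Theorem~\ref{thm:one} rules out a weaker bound on out-degrees, but its models contain a subdivision of a large complete graph. Structural sparsity might be a different route to a positive result, and we end with this question.

\begin{question}
Is every first-order formula that is $\{\store,\jump\}$-invariant over $\Fin$ equivalent to a hybrid sentence with $\store$ and $\jump$ over each nowhere dense class of finite models?
\end{question}

\end{document}
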